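\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Lengths of maximal exceptional sequences]{On the lengths of maximal exceptional sequences on surfaces with $p_g=q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classical Godeaux surface has maximal exceptional sequences of lengths $3$, $7$ and $8$, besides the known ones of lengths $9$ and $11$. No other length occurs for a sequence whose maximality is detected by the Euler form. We also show that every surface with $p_g=q=0$ has blow-ups of arbitrarily large Picard number with a maximal exceptional sequence of length $3$. Consequently, the blow-up of a regular minimal surface in sufficiently many general points violates the Jordan-H\"older property if and only if $p_g=0$.
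\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

A semiorthogonal decomposition cuts the derived category of a smooth projective variety into smaller categories. If the indecomposable pieces were independent of the way of cutting, they could be used to define birational invariants. This independence is the \emph{Jordan-H\"older property}. One of its consequences would be that all maximal exceptional sequences on a given variety have the same length.

B\"ohning, Graf von Bothmer and Sosna \cite{BBS14} found the first variety for which this is false. It is the classical Godeaux surface $X$, the quotient of the Fermat quintic $Y\subset\IP^3$ by the automorphism $x_i\mapsto\xi^ix_i$, where $1\le i\le 4$ and $\xi=e^{2\pi\sqrt{-1}/5}$. It carries an exceptional sequence of length $11$ by \cite{BBS13}, and also a maximal one of length $9$. The latter is even \emph{numerically maximal}: its orthogonal in the Grothendieck group contains no class $x$ with $\chi(x,x)=1$.

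Further counterexamples have appeared since. Kuznetsov \cite{Kuz13} obtained a rational threefold from a quiver of Bondal, and Haiden and Wu \cite{HW} treated polarizable decompositions. Krah \cite{Krah} discovered a phantom on the blow-up of $\IP^2$ in ten general points; there the two competing sequences have the same length. Hirano, Kalck and Ouchi \cite{HKO} found composition series of different lengths on toric surfaces, but allow arbitrary thick subcategories. On the positive side, Pirozhkov \cite{Pir20} classified the admissible subcategories of $\Db(\IP^2)$, and the property holds there.

This leaves two questions about the phenomenon of \cite{BBS14}: which lengths can it produce, and on which surfaces does it occur? For $X$ we answer the first one.\smallskip

\noindent
\textbf{Theorem \ref{tMain}} \textit{The classical Godeaux surface has a numerically maximal exceptional sequence of length $\ell$ if and only if $\ell\in\{3,7,8,9,11\}$. Each of these lengths is attained by a sequence of line bundles.}\smallskip

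In particular, there are three line bundles on $X$ forming an exceptional sequence to which no object of $\Db(X)$ can be added. The reason is that the Euler form on their orthogonal is even. The same mechanism is present in every birational class of surfaces with $p_g=q=0$, whatever the Kodaira dimension.\smallskip

\noindent
\textbf{Theorem \ref{tBlowup}} \textit{For every smooth projective surface $S$ with $p_g=q=0$ there is a constant $n_0\ge0$ with the following property. The blow-up $Z$ of $S$ in $n$ general points has a numerically maximal exceptional sequence of every length $\ell$ with $3\le\ell\le n-n_0$ and $\ell\equiv-K_Z^2 \pmod 4$.}\smallskip

Thus neither the ratio of two maximal lengths on a surface nor the number of such lengths is bounded. Together with results of Kawatani, Okawa and Pirozhkov, the theorem decides the Jordan-H\"older property for large general blow-ups of regular minimal surfaces (Corollary \ref{cDichotomy}). We do not know whether $X$ has maximal sequences of the remaining lengths $1,2,4,5,6,10$. By Theorem \ref{tMain}, the Euler form cannot detect their maximality.

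Section \ref{sEuler} fixes the terminology and explains the parity obstruction. Section \ref{sLattice} rules out the remaining lengths by the arithmetic of quadratic forms. In Section \ref{sPencil} we derive vanishing statements from a genus $2$ pencil on $X$, and in Section \ref{sSequences} we use them to construct the new sequences; the calculations involved can be done by hand. Section \ref{sBlowups} deals with blow-ups.

\section{Maximal sequences and the Euler form}\label{sEuler}

Surfaces are smooth, projective and defined over $\IC$. An exceptional sequence $(\mathcal E_1,\dots,\mathcal E_\ell)$ satisfies $\mathrm{RHom}(\mathcal E_i,\mathcal E_i)=\IC$ and $\mathrm{RHom}(\mathcal E_j,\mathcal E_i)=0$ for $j>i$. It is \emph{maximal} if it is not contained in a longer one.

\begin{definition}
The \emph{numerical orthogonal} $N$ of the sequence consists of the classes $x$ in the numerical Grothendieck group with $\chi(\mathcal E_i,x)=0$ for all $i$. The sequence is \emph{numerically maximal} if the quadratic form $Q(x)=\chi(x,x)$ does not take the value $1$ on $N$.
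\end{definition}

A numerically maximal sequence is maximal, because an additional term could be mutated to the first position. By Serre duality, using the orthogonal on the other side gives the same notion.

As in \cite{BBS14}, the \emph{Jordan-H\"older property} requires that chains of admissible subcategories stabilize, and that any two semiorthogonal decompositions into indecomposable pieces have the same pieces up to order and equivalence. It fails as soon as there is a maximal exceptional sequence and a longer exceptional sequence. Indeed, if chains stabilize, both can be completed to decompositions into indecomposable pieces, and the derived category of a point occurs in them with different multiplicities.

Now consider a surface with $p_g=q=0$ and canonical class $K$. We identify divisor classes with line bundles. A sequence $(D_1,\dots,D_\ell)$ is exceptional if and only if $D_i-D_j$ is \emph{acyclic}, that is, has no cohomology, for all $i<j$. For a class $x$ of rank $r$ and first Chern class $c_1$, Riemann-Roch gives
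\begin{align}
\chi(\cO(D),x)&=\chi(x)-D.c_1+\tfrac r2(D^2+K.D),\label{eRR}\\
Q(x)&=2r\chi(x)-r^2+rK.c_1-c_1^2=r^2+2r\,\mathrm{ch}_2(x)-c_1^2.\label{eQ}
\end{align}
We will also use $\chi(D+D')=\chi(D)+\chi(D')+D.D'-1$. A divisor $D$ is \emph{characteristic} if $D.C\equiv K.C\equiv C^2\pmod 2$ for all divisors $C$.

\begin{lem}\label{lParity}
Let $D$ and $D'$ be characteristic, and suppose that $D$, $D'$ and $D+D'$ are acyclic. Then $(D,0,-D')$ is an exceptional sequence, and $Q$ is even on its numerical orthogonal. In particular, the sequence is numerically maximal.
\end{lem}

\begin{proof}
The first claim is clear. The three Euler characteristics vanish, so $D.D'=1$, and hence $D^2$ is odd. For $x\in N$ we have $\chi(x)=0$, and \eqref{eRR} gives $D.c_1=r(D^2+1)$ and $D'.c_1=r$. By the first equation $c_1^2$ is even. By the second, so is $r$. Now apply \eqref{eQ}.
\end{proof}

The divisors $D$, $D'$, $K-D-D'$ have pairwise intersection number $1$. Up to sign they form a short analogue of the toric systems of Hille and Perling \cite{HP}.

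\section{The numerically possible lengths}\label{sLattice}

Numerically exceptional bases on surfaces are studied in \cite{Vial} and \cite{Kuz17}. Here we need to know when a shorter sequence can be extended by one class.

\begin{prop}\label{pLengths}
A numerically maximal exceptional sequence on $X$ has length $3$, $7$, $8$, $9$ or $11$.
\end{prop}

\begin{proof}
The numerical Grothendieck group of $X$ has rank $11$, and it has a semiorthonormal basis by \cite[Thm.~8.2]{BBS13}. So $\chi$ has determinant $1$ on it. The same is then true on the numerical orthogonal $N$ of an exceptional sequence, because the Gram matrix is block triangular. The empty sequence is not maximal. We therefore have to show that $Q$ represents $1$ on $N$ whenever the rank $m$ of $N$ lies in $\{1,5,6,7,9,10\}$. For $m=1$ this is the statement about the determinant, so let $m\ge5$.

By \eqref{eQ}, the form $Q$ has signature $(9,2)$ on the whole group. With $d=K.c_1$ we have
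\[
Q\equiv r^2+rd+d^2\pmod 2,\qquad
\omega(x,y):=\chi(x,y)-\chi(y,x)=d(x)r(y)-r(x)d(y).
\]
In particular, $\omega$ has rank at most $2$. Recall that odd indefinite unimodular lattices are diagonal, and that the positive definite unimodular lattices of rank at most $9$ are $\IZ^k$, $E_8$ and $E_8\oplus\IZ$, see \cite{CS}.\smallskip

\emph{Case 1: $Q$ is definite on $N$.} Then it is positive and $m\le9$. If $\omega$ vanishes on $N$, then $N$ is a unimodular lattice of rank different from $8$, and we are done. Otherwise $\omega|_N=k\,\psi_1\wedge\psi_2$ with $k\ge1$ and independent integral linear forms $\psi_i$. Define $y_i\in N$ by $\chi(y_i,\cdot)=\psi_i$, and let $\delta=\det(\chi(y_i,y_j))$. Since $\omega(y_1,y_2)=k\delta$, the binary form $Q(sy_1+ty_2)$ has discriminant $k^2\delta^2-4\delta$. This number is negative, so it is $-3$ or $-4$. Positive binary forms with these discriminants represent $1$.\smallskip

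\emph{Case 2: $Q$ is degenerate on $N$.} Let $x$ be a primitive vector of the radical. Then $\chi(x,\cdot)=-\chi(\cdot,x)=\frac12\omega(x,\cdot)$ is a primitive linear form on $N$. Its kernel $N_1$ contains $x$, and $\omega$ vanishes on $N_1$ because it has rank $2$. So $\chi$ induces a symmetric unimodular form on $N_1/\IZ x$. Its rank $m-2$ is at least $3$, so it is not negative definite. If it is odd, it represents $1$. If it is even, then $m\in\{6,10\}$ and $Q$ is indefinite on $N$. For $m=6$ this holds because even unimodular lattices of rank $4$ are indefinite, and for $m=10$ it follows from the signature $(9,2)$. This puts us in the last case.\smallskip

\emph{Case 3: $Q$ is indefinite of rank at least $4$ on $N$.} Such a form represents $1$ over $\IZ$ if it does so over all $\IZ_p$ \cite[Ch.~9, Thm.~1.5]{Cas}. For odd $p$, the associated bilinear form $2\chi-\omega$ has rank at least $m-2\ge3$ modulo $p$, and Hensel's lemma applies. For $p=2$ consider the image $I$ of $(r,d)\colon N\to\mathbb F_2^2$.

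If $I=\mathbb F_2^2$, choose $x,y$ with $\omega(x,y)$ odd. Then $t=0$ is a simple root of $Q(x+ty)-1$ modulo $2$, and we are done. In the other cases $b=\chi-\frac12\omega$ is an integral symmetric form with $b(x,x)=Q(x)$.

Suppose that $I=0$. Then $b$ is even, and $\chi=b+2A$ with $A$ integral and alternating. So $\det b$ is odd. Since $\mathrm{tr}(b^{-1}A)=0$, we get $\det b\equiv\det\chi=1\pmod 4$. An even symmetric form of odd determinant has even rank $m$ and determinant $(-1)^{m/2}$ modulo $4$. Hence $4$ divides $m$, contrary to our assumption.

Finally, let $I$ be a line. After a change of basis of $\IZ^2$ the map $(r,d)$ becomes $(\psi_1,2\psi_2)$, with $Q\equiv\psi_1$ and $b\equiv\chi+\psi_1\wedge\psi_2$ modulo $2$. If $x$ lies in the radical of $b$ modulo $2$, then $Q(x)$ and $\psi_1(x)$ are even, so $\chi(x,\cdot)\equiv\psi_2(x)\psi_1$. This radical therefore has dimension at most $1$. It follows that $(N\otimes\IZ_2,b)$ has an odd unimodular summand of rank at least $4$. So it contains orthogonal vectors with odd values $u_1,\dots,u_4$. One of $u_1$, $u_2$, $u_3$, $u_1+u_2+u_3$ is $1$ modulo $4$. Adding $4u_4$ if necessary, we obtain a value which is $1$ modulo $8$, hence the square of a unit.
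\end{proof}

\section{Vanishing along the genus $2$ pencil}\label{sPencil}

\begin{notation}\label{nCurves}
Let $\pi\colon Y\to X$ be the quotient map, and $K=K_X$. The class $K$ is ample with $K^2=1$, and $\mathrm{Pic}(X)\simeq\IZ^9\oplus\IZ/5$. The \emph{twists} of a divisor are its five translates by torsion classes. For $j,k\in\IZ/5$ put
\[
a_j=\xi^jx_1+\xi^{-j}x_4,\qquad b_k=\xi^{2k}x_2+\xi^{-2k}x_3,\qquad l_{jk}=\{a_j=b_k=0\}.
\]
The equation of $Y$ is $\prod a_j+\prod b_k=0$, and pullback by the generator $\sigma$ of the covering group raises all indices by $1$. The image $L_n$ of the line $l_{j,j+n}$ is a smooth rational curve. We have $K.L_n=1$, $L_n^2=-3$ and $L_n.L_{n'}=2$ for $n\ne n'$, and $\sum L_n$ is numerically equivalent to $5K$.

We take the following facts from the classification of curves of degree $1$ in \cite[Sect.~4]{BBS13}; see also \cite[Sect.~3]{BBS14}. (Our $L_n$ is called $L^0_{-n}$ there.) The class $F=3K-L_0$ defines a genus $2$ fibration $f\colon X\to\IP^1$. It is given by the quotient
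\[
t=\frac{x_1^2x_3+x_4^2x_2}{x_2^2x_1+x_3^2x_4}
\]
of two invariant cubics through $l_{00}$. The fibre $F_t$ is integral unless $t^5=-1$. The fibre over $-\xi^{-2i}$ is a union of two elliptic curves $E_i^+$ and $E_i^-$, with $K.E_i^\pm=E_i^+.E_i^-=1$ and $(E_i^\pm)^2=-1$. The intersection numbers with $L_0,\dots,L_4$ are
\[
(3,1,0,0,1)\ \text{ for }E_i^+,\qquad(3,0,1,1,0)\ \text{ for }E_i^-.
\]
The curves $L_1,\dots,L_4$ are sections of $f$. Diagonal automorphisms permute the $L_n$ transitively, so each $3K-L_n$ defines a fibration isomorphic to $f$.
\end{notation}

We note two consequences. First, a nonzero torsion class is nontrivial on every component of every fibre. Otherwise that component, which has positive arithmetic genus, would lift isomorphically to a line or a conic in $Y$.

Second, the classes $K$, $L_n-K$ and $E_i^+-E_0^+$ span three mutually orthogonal lattices, of ranks $1,4,4$ and determinants $1,125,5$. Their sum has odd index, so
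\begin{equation}\label{eChar}
D\text{ is characteristic if }D.K,\ D.L_1,\dots,D.L_4\text{ and all }D.E_i^+\text{ are odd.}
\end{equation}

\begin{lem}\label{lOne}
If $D.F=1$ and $\chi(D)=0$, then $H^\bullet(F_t,D)=0$ for all $t$. In particular $D$ is acyclic, and $H^0(E,D)=0$ for every fibre component $E$ with $D.E=0$.
\end{lem}

\begin{proof}
Suppose that $D$ has a nonzero section on the generic fibre. Then $D$ is numerically equivalent to $C+nF+\sum k_iE_i$, where $C$ is a section of $f$ and $E_i$ is the component of the $i$-th reducible fibre which misses $C$. This gives
\[
\chi(D)=-K.C-\tfrac12\textstyle\sum k_i(k_i+1)<0,
\]
a contradiction. So $f_*\cO(D)=0$, and $R^1f_*\cO(D)$ is a torsion sheaf of length $-\chi(D)=0$. Base change proves the first statement. For the last one, $H^1(E,D)$ is a quotient of $H^1(F_t,D)$, and $\chi(E,D)=0$.
\end{proof}

\begin{lem}\label{lZero}
\begin{enumerate}
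\item If $D.F=0$, $\chi(D)=0$ and $H^0(F_t,D)=0$ for all $t$, then $D$ is acyclic.
\item If $F_t=E+E'$ is reducible and $\Delta.E=\Delta.E'=0$, then $H^0(F_t,\Delta-E)\simeq H^0(E,\Delta)$. This group is nonzero for at most one twist of $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $f_*\cO(D)$ vanishes and $R^1f_*\cO(D)$ is a line bundle of Euler characteristic $0$, hence $\cO_{\IP^1}(-1)$. In (2), a section vanishes on $E'$ for degree reasons. It is therefore a section of $(\Delta-E-E')|_E\simeq\Delta|_E$. The five twists of $\Delta$ have distinct restrictions to $E$, so at most one of these is trivial.
\end{proof}

The sequence of length $3$ requires two finer statements. The first concerns a curve which we obtain from the usual proof of Hilbert's Theorem 90.

\begin{lem}\label{lB}
There is an effective divisor $B$ on $X$, lying numerically in the $\IQ$-span of the $L_n$, with
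\[
K.B=B^2=2,\qquad B.E_i^\pm=1,\qquad B.L_n=4-n\quad(0\le n\le4),
\]
and with the following properties. On each fibre at least one of $B-L_1$ and $B-L_2$ has no cohomology. On $F_{-1}$ this holds for $B-L_1$, and on the other four reducible fibres it holds for $B-L_2$.
\end{lem}

\begin{proof}
Put $\varphi_j=-a_j/b_j$ and
\[
\psi=1+\varphi_0+\varphi_0\varphi_1+\varphi_0\varphi_1\varphi_2+\varphi_0\varphi_1\varphi_2\varphi_3 .
\]
On $Y$ we have $\prod\varphi_j=1$, hence $\sigma^*\psi=\psi/\varphi_0$. Each of the five terms of the nonzero quartic $s=b_0b_1b_2b_3\psi$ vanishes on $W=\sum_{0\le j\le k\le3}l_{jk}$. So $\dv s-W$ is effective. It is $\sigma$-invariant, because $\sigma^*s/s=-b_4/a_0$ and $\sigma^*W-W=\dv b_4-\dv a_0$. It is therefore of the form $\pi^*B$. Numerically,
\[
5B=20K-4L_0-3L_1-2L_2-L_3,
\]
which gives the intersection numbers.

Lemma \ref{lOne} applies to $B-L_4$, so $H^1(F_t,B)=0$ for all $t$. As $B.F=2$ and $\chi(B)=1$, we get $Rf_*\cO(B)=\cO_{\IP^1}$. Thus $H^0(F_t,B)$ is spanned by the restriction of the equation of $B$. For $n=1,2$ it follows that $B-L_n$ has cohomology on $F_t$ if and only if the point $L_n\cap F_t$ lies on $B$.

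To find these points, parametrize $l_{jk}$ by $(a\xi^{-j}:b\xi^{-2k}:-b\xi^{2k}:-a\xi^j)$ and write $[n]=\xi^n-\xi^{-n}$. For $j\neq k$ we have on this line
\[
a_i=a[i-j],\qquad b_i=b[2i-2k],\qquad t=\frac{a\,[2j-2k]}{b\,[k-j]}.
\]
The lines $l_{34}$ and $l_{24}$ lie over $L_1$ and $L_2$, and $W$ cuts out the divisors of $b$ and $b^2$ on them. So $\pi^*B$ cuts out the divisors of $b^3\psi$ and $b^2\psi$. With $\rho=\xi+\xi^{-1}=(\sqrt5-1)/2$, substitution gives
\[
\psi|_{l_{34}}=1+\rho^{-1}t+\rho^{-1}t^2-\rho^{-2}t^3,\qquad
\psi|_{l_{24}}=1+\rho t-\rho^2t^2=(1+t)(1-\rho^2t).
\]
Hence $B$ meets $L_2$ exactly over $t=-1$ and $t=\rho^{-2}$. At these two points the cubic takes the values $1+\rho^{-2}>0$ and $1+\rho^{-3}+\rho^{-5}-\rho^{-8}<0$, so $B$ does not meet $L_1$ there.
\end{proof}

\begin{lem}\label{lBitangent}
There are two different torsion classes $\tau$ such that
\[
H^0(F_t,2K-2L_1-2L_2+\tau)=0\quad\text{for all }t\in\IP^1.
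\]
\end{lem}

\begin{proof}
Let $\tau\ne0$ be the class for which $x_1^2$ and $x_3x_4$ are sections of $2K+\tau$. The involution $\iota\colon x_i\mapsto x_{5-i}$ preserves $t$, and sends $L_n$ to $L_{-n}$ and $\tau$ to $-\tau$. Complex conjugation permutes the fibres, sends $L_n$ to $L_{-n}$ and fixes $\tau$. So the statement for $\tau$ implies the one for $-\tau$, and we only prove the former.

Since $\iota$ fixes $L_0$ pointwise and $L_0.F=6$, it is the hyperelliptic involution on the general fibre. Hence $L_1+L_4-K$ is linearly equivalent to a vertical divisor, and is trivial on the integral fibres $F_0$ and $F_\infty$. The four sections $L_n$ all meet $F_0$ in the point $x_1=x_4=0$, and $F_\infty$ in the point $x_2=x_3=0$. So our line bundle restricts to $\tau$ on these two fibres and has no sections there.

Now let $t\ne0,\infty$. A third section of $2K+\tau$ on $F_t$ is
\[
s_3=\frac{x_2(x_1x_3^3-x_4x_2^3)}{x_2^2x_1+x_3^2x_4};
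\]
indeed, the denominator has divisor $L_0+F_\infty$ and the numerator vanishes on $L_0$. We claim that no nontrivial linear combination of $x_3x_4$, $x_1^2$, $s_3$ vanishes doubly at both points $L_1\cap F_t$ and $L_2\cap F_t$. Since $h^0(F_t,2K+\tau)=3$ by Riemann-Roch and duality, this will prove the lemma.

Introduce the functions
\[
u=-\frac{x_4^2x_2}{x_1^2x_3},\quad v=-\frac{x_2^2x_1}{x_3^2x_4},\quad
\kappa=\frac{1-v}{1-u},\quad\lambda=\frac{v(1-uv)(1-u)}{u(1-v)^2}.
\]
Divided by $x_3x_4$, the three sections become $1$, $t\kappa$, $\lambda/t$. The monomials $u,v,t\kappa$ are coordinates on the quotient of the torus of $\IP^3$ by $\sigma$. Since $u^2/v=-x_4^5/x_1^5$ and $uv^2=-x_2^5/x_3^5$, the Fermat equation reads
\begin{equation}\label{eFermat}
(t\kappa)^5\,\frac{u^2}{v}\Bigl(1-\frac{u^2}{v}\Bigr)=1-uv^2.
\end{equation}
Put $\zeta=\xi^n$. At the smooth point $L_n\cap F_t$ of $F_t$ we have $(u,v)=(\zeta,\zeta^2)$ and $(\kappa,\lambda)=(1+\zeta,1+\zeta^2)$. Let $(\alpha,\beta)\ne(0,0)$ be the values of $du/u$ and $dv/v$ on a nonzero tangent vector of $F_t$ there. Differentiating \eqref{eFermat} gives
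\begin{equation}\label{eTangent}
t^5(1+\zeta)^5(2\alpha-\beta)=\alpha+2\beta.
\end{equation}
With $\gamma_k=\zeta^k/(1-\zeta^k)$ we also have
\[
\frac{d\kappa}{\kappa}=\gamma_1\alpha-\gamma_2\beta,\qquad
\frac{d\lambda}{\lambda}=-(1+\gamma_1+\gamma_3)\alpha+(1+2\gamma_2-\gamma_3)\beta.
\]

In the $(\kappa,\lambda)$-plane, the line through the points with $n=1$ and $n=2$ has slope $\xi+\xi^2$. If the claim were false, we would have $d\lambda=(\xi+\xi^2)\,d\kappa$ at both points. At each point this is a nonzero linear equation in $(\alpha,\beta)$, with solution
\[
(\alpha:\beta)=
\begin{cases}
(-\xi+\xi^2+\xi^4:-1+\xi^2+2\xi^3)&\text{for }n=1,\\
(-1-\xi^4:\xi^4)&\text{for }n=2.
\end{cases}
\]
By \eqref{eTangent}, the first forces $|t|^5=0.26\ldots$ and the second forces $|t|^5=3.1\ldots$, a contradiction.
\end{proof}

\section{The sequences on the Godeaux surface}\label{sSequences}

\begin{prop}\label{pThree}
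For a suitable torsion class $\tau$, the divisors
\begin{align*}
D&=2K-B-L_1-L_2-E_0^--(E_1^++\dots+E_4^+)+F+\tau,\\
D'&=B-L_1-L_2-E_0^+-(E_1^-+\dots+E_4^-)-4F
\end{align*}
give a numerically maximal exceptional sequence $(D,0,-D')$ on $X$.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma \ref{lParity}. The classes $\Delta=2K-B-L_1-L_2+\tau$ and $\Delta'=B-L_1-L_2$ have degree $0$ on all fibre components, and
\[
\Delta^2=-2,\quad\Delta'^2=-10,\quad\Delta.\Delta'=-4,\quad K.\Delta=-2,\quad K.\Delta'=0.
\]
Therefore
\[
D^2=-7,\quad K.D=-5,\quad D'^2=-15,\quad K.D'=-13,\quad D.D'=1,
\]
and $\chi(D)=\chi(D')=\chi(D+D')=0$. The degrees of $D$ on $L_1,\dots,L_4$ are $-3,1,-3,-5$, and $D.E_i^+=\pm1$. So $D$ is characteristic by \eqref{eChar}. The same holds for $D'$, because
\[
D+D'=2K-2L_1-2L_2-8F+\tau.
\]

Of the two classes $\tau$ in Lemma \ref{lBitangent}, choose one with $H^0(E_0^-,\Delta)=0$. Then $D+D'$ is acyclic by Lemma \ref{lZero}(1).

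The class $\Delta+L_2$ has square $-3$, canonical degree $-1$ and fibre degree $1$, so Lemma \ref{lOne} applies to it. Hence $H^0(F_t,\Delta)=0$ for all $t$. Since $L_2$ misses $E_i^+$, we also get $H^0(E_i^+,\Delta)=0$ for all $i$. By Lemma \ref{lZero} and the choice of $\tau$, the divisor $D$ is acyclic.

Finally, Lemma \ref{lB} shows that $H^0(F_t,\Delta')=0$ for all $t$. On $E_0^+$ the class $\Delta'$ agrees with $B-L_1$, and on $E_i^-$ it agrees with $B-L_2$. As at the end of the proof of Lemma \ref{lOne}, it follows from Lemma \ref{lB} that $\Delta'$ has no sections on $E_0^+,E_1^-,\dots,E_4^-$. So $D'$ is acyclic by Lemma \ref{lZero}.
\end{proof}

For the other two sequences we write $\langle n_0,\dots,n_4\rangle$ for the numerical class $C$ in the $\IQ$-span of the $L_k$ with $C.L_k=n_k$. Then
\[
K.C=\tfrac15\textstyle\sum n_k,\qquad C.D=2(K.C)(K.D)-\tfrac15\sum n_k(D.L_k)
\]
for every divisor $D$. If the $n_k$ form an arithmetic progression modulo $5$, then $C$ is an integral combination of $K$, $B$ and the $L_k$. This is so for all the classes below, and we choose divisors representing them.

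\begin{prop}\label{pSeven}
Let $g=B-K$, $h=g+E_3^-+E_4^--F$, and
\[
\delta_1=E_0^+,\quad\delta_2=E_1^-,\quad\delta_3=E_2^-,\quad\delta_4=\langle3,1,-1,2,0\rangle.
\]
After suitable twists of its terms, $(0,-\delta_1,\dots,-\delta_4,h,2g)$ is a numerically maximal exceptional sequence of length $7$.
\end{prop}

\begin{proof}
The seven classes $g,\delta_1,\dots,\delta_4,E_3^-,E_4^-$ are orthogonal to each other and to $F$. They have square $-1$ and canonical degree $1$. It follows that each term minus a later term has Euler characteristic $0$. We count the twists of these differences which are not acyclic, and call them bad.

If a twist of $\delta_i$, respectively $\delta_j-\delta_i$, is bad, then the corresponding twist of $\delta_i$, respectively $K-\delta_j+\delta_i$, is effective. An effective divisor of degree $1$ and square $-1$ is irreducible, so it is the only one in its numerical class. Each of these differences therefore has at most one bad twist.

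Let $D$ be a twist of $-h$, $-2g$, $-\delta_i-h$ or $-\delta_i-2g$, with $i\ge2$. Then $D.L_4=2$, so $\chi(D+L_4)=0$. By Lemma \ref{lOne}, $D$ has no sections on any fibre, and hence it is acyclic. Lemma \ref{lZero} now shows that $-\delta_1-h$ and $-\delta_1-2g$ have at most one bad twist each. Similarly $\chi(-g+L_4)=0$, so $h-2g=-g-E_3^+-E_4^++F$ has at most two bad twists.

Choose the twists of the terms from left to right. At most four of the five possibilities are excluded at each step, so we obtain an exceptional sequence.

For $x$ in its numerical orthogonal, \eqref{eRR} gives $2g.c_1=-r$, $h.c_1=-r$ and $\delta_i.c_1=r$. So $r$ is even, and $w.c_1$ is even for $w=h+\sum\delta_i$. We have $K.w=5$ and $w.E_i^+=\pm1$, and the degrees of $w$ on $L_1,\dots,L_4$ are $3,3,5,-1$. Thus $w$ is characteristic. Hence $c_1^2$ is even, and so is $Q(x)$.
\end{proof}

\begin{prop}\label{pEight}
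Let $e=\langle2,1,0,-1,3\rangle$, $e'=\langle1,-1,2,0,3\rangle$ and $R_i=E_i^--K+i\tau$, where $\tau$ is a nonzero torsion class. Then $(-e,R_0,\dots,R_4,e+e',e)$ is a numerically maximal exceptional sequence of length $8$.
\end{prop}

\begin{proof}
We have $e^2=e'^2=-1$, $K.e=K.e'=1$ and $e.e'=0$. The $R_i$ are orthogonal to $K$, $e$, $e'$, with $R_i^2=-2$ and $R_i.R_j=-1$ for $i\ne j$. Again all the relevant differences have Euler characteristic $0$. For $i\ne j$ the class $R_i-R_j=(i-j)\tau-E_i^+-E_j^-+F$ is acyclic by Lemma \ref{lZero}. The Serre duals $G$ of the remaining differences are as follows.
\[
\begin{array}{l|c|c|c}
G&K.G&(G.L_0,\dots,G.L_4)&n\\\hline
K-e'&0&(0,2,-1,1,-2)&2\\
K+e+R_i&2&(5,1,1,0,3)&0\\
K+e-R_i&2&(1,3,1,0,5)&4\\
K+e+e'-R_i&3&(2,2,3,0,8)&4\\
K+2e&3&(5,3,1,-1,7)&4\\
K+2e+e'&4&(6,2,3,-1,10)&4
\end{array}
\]
In the first four rows $G.(3K-L_n)=1$. In the last two rows $G.L_3=-1$, so $G$ has the same cohomology as $G-L_3$, and $(G-L_3).(3K-L_n)=1$. In every row, Lemma \ref{lOne} for the pencil $|3K-L_n|$ shows that $G$ is acyclic.

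Let $x$ lie in the numerical orthogonal, and put $k=\chi(x)$ and $c=c_1-\frac r2K$. Equation \eqref{eRR} for $\pm e$ gives $r=2k$ and $c.e=0$; in particular $c$ is integral. The other terms give $c.e'=c.R_i=-k$, and \eqref{eQ} becomes $Q(x)=k^2-c^2$. Over $\IQ$, the orthogonal complement of $e,e',R_0,\dots,R_4$ has the orthogonal basis $K+e+e'$, $\langle0,-1,-2,2,1\rangle$, with squares $3$ and $-2$. Let $y,z\in\IZ$ be the products of $c$ with these two classes. Then $c^2=-k^2-\frac56k^2+\frac13y^2-\frac12z^2$, so $Q(x)=1$ means
\[
17k^2+3z^2=2y^2+6.
\]
Here $k$ and $z$ have the same parity. If both are odd, reduction modulo $8$ gives $y^2\equiv3\pmod4$, which is impossible. If $k=2k'$ and $z=2z'$, then $y$ is odd and $17k'^2+3z'^2\equiv2\pmod4$, which is impossible too.
\end{proof}

\begin{thm}\label{tMain}
The classical Godeaux surface has a numerically maximal exceptional sequence of length $\ell$ if and only if $\ell\in\{3,7,8,9,11\}$. Each of these lengths is attained by a sequence of line bundles.
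\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{pLengths}. Propositions \ref{pThree}, \ref{pSeven} and \ref{pEight} provide the lengths $3$, $7$ and $8$. A numerically maximal sequence of nine line bundles is constructed in \cite[Sect.~3 and 4]{BBS14}. The sequence of eleven line bundles of \cite[Thm.~8.2]{BBS13} has numerical orthogonal $0$.
\end{proof}

\begin{remark}
The orthogonals of these five sequences in $\Db(X)$ contain no exceptional objects, and their Grothendieck groups have ranks $8,4,3,2,0$. If chains of admissible subcategories of $\Db(X)$ stabilize, they are five pairwise inequivalent Clemens-Griffiths components of $X$ in the sense of \cite{BBS14}.
\end{remark}

\section{General blow-ups}\label{sBlowups}

On a blow-up in general points, acyclicity is a question of interpolation. Krah \cite{Krah} used this to construct his phantom. We combine it with Lemma \ref{lParity} and the following theorem of Alexander and Hirschowitz \cite[Thm.~1.1]{AH00}. Let $\mathcal M$ and $\mathcal L$ be line bundles on a complex projective variety, with $\mathcal L$ ample, and fix $\mu$. Then there is a $d_0$ such that, for all $d\ge d_0$ and every general union $T$ of fat points of multiplicities at most $\mu$, the restriction map $H^0(\mathcal M\otimes\mathcal L^d)\to H^0(T,\mathcal M\otimes\mathcal L^d)$ has maximal rank.

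\begin{thm}\label{tBlowup}
For every smooth projective surface $S$ with $p_g=q=0$ there is a constant $n_0\ge0$ with the following property. The blow-up $Z$ of $S$ in $n$ general points has a numerically maximal exceptional sequence of every length $\ell$ with $3\le\ell\le n-n_0$ and $\ell\equiv-K_Z^2\pmod4$.
\end{thm}

\begin{proof}
We first obtain $\ell=3$ for all large $n\equiv K_S^2-1\pmod4$. Let $H$ be ample and $M=dH$ with $d$ large. Put $\nu=\chi(2M)=2d^2H^2+O(d)$. Choose integers $a,b$, both equal to $\nu/13+O(1)$, with $3a+10b=\nu$. For $0\le k\le a$ set
\begin{equation}\label{eN}
n=(2M-K_S)^2-1-4a-8b-4k=\tfrac{14}{13}\nu-4k+O(d).
\end{equation}
This number is congruent to $K_S^2-1$ modulo $4$. Its value for $k=0$ changes by $O(d)$ when $d$ increases by $1$, whereas the range of $k$ grows quadratically in $d$. So every large integer in this residue class has the form \eqref{eN} with $d$ large. Moreover $n\ge\frac{10}{13}\nu+O(d)$, and hence $n\ge2a+2b$.

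We can therefore choose vectors $(p_i)$ and $(p_i')$ in $\{0,2,4\}^n$ as follows. Each has $a$ entries $2$ and $b$ entries $4$. Their supports meet in exactly $k$ indices, and at these both entries are $2$. With $e_i$ the exceptional curves on $Z$, put
\[
P=2M-\textstyle\sum p_ie_i,\quad P'=2M-\sum p_i'e_i,\quad D=K_Z-P,\quad D'=K_Z-P'.
\]
Since $P$ and $P'$ are divisible by $2$, the classes $D$ and $D'$ are characteristic. Points of multiplicity $2$ and $4$ have length $3$ and $10$, so $\chi(P)=\chi(P')=0$. By \eqref{eN},
\[
D.D'=(2M-K_S)^2-\textstyle\sum(1+p_i)(1+p_i')=1.
\]
Hence $\chi(D+D')=0$. The Serre dual of $D+D'$ is
\[
P''=4M-K_S-\textstyle\sum(p_i+p_i'+1)e_i.
\]

All multiplicities in $P$, $P'$, $P''$ are at most $5$, and for large $d$ the bundles $2M$ and $4M-K_S$ have no higher cohomology. In each of the three cases, restriction to the fat points is thus a map of maximal rank between spaces of the same dimension. So $P$, $P'$, $P''$ are acyclic, and Lemma \ref{lParity} applies to $D$ and $D'$.

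For general $\ell$, the number $n-\ell+3$ is congruent to $K_S^2-1$ modulo $4$, and it is large if $n_0$ is. Take the triple just constructed on the blow-up in the first $n-\ell+3$ points. Pull it back to $Z$ and append the structure sheaves of the other $\ell-3$ exceptional curves. By the blow-up formula \cite{Orlov}, this is an exceptional sequence with the same numerical orthogonal as the triple.
\end{proof}

\begin{remark}
For $S=\IP^2$ there is a small explicit example, based on a different obstruction. Blow up $15$ general points, let $H$ be the class of a line, and put $A=4H-\sum e_i$. Then $A$ is acyclic. So is $2A$, because no plane octic is singular at $15$ general points \cite{AH95}. Thus $(A,0,-A)$ is exceptional. Since $A^2=1$, equation \eqref{eRR} shows that a class in the numerical orthogonal has $r=0$ and $c_1.A=0$. If $c_1=dH-\sum m_ie_i$ and $Q=1$, then $\sum m_i=4d$ and $\sum m_i^2=d^2+1$. The Cauchy-Schwarz inequality gives $|d|\le3$, and then $\sum m_i^2\ge|\sum m_i|$ gives $d=0$. This is impossible, as $\sum m_i$ and $\sum m_i^2$ have the same parity. So this surface has a maximal exceptional sequence of length $3$ as well as a full one of length $18$.
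\end{remark}

\begin{cor}\label{cDichotomy}
Let $S_n$ be the blow-up of a minimal surface $S$ in $n$ general points. If $p_g=q=0$, then $\Db(S_n)$ violates the Jordan-H\"older property for all large $n$. If $p_g>0$, then it has this property for all $n$.
\end{cor}

\begin{proof}
If $p_g=q=0$, then $(\cO,\cO_{e_1},\dots,\cO_{e_n})$ is exceptional of length $n+1$. For $n\ge n_0+6$, Theorem \ref{tBlowup} gives a shorter maximal sequence.

The second statement follows by combining known results. The base locus of $|K_{S_n}|$ is the disjoint union of the base locus of $|K_S|$ and the curves $e_i$. By \cite{KO}, in any semiorthogonal decomposition with two components, one component is supported on this locus. That component splits orthogonally according to these disjoint closed sets. The summand on the base locus of $|K_S|$ is zero, since the support of a nonzero admissible subcategory, if of dimension at most $1$, contains a curve of negative canonical degree \cite{Pir25}. The summand on $e_i$ is zero or generated by some $\cO_{e_i}(k)$ \cite{Pir20}.

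By the blow-up formula, every admissible subcategory is therefore either generated by orthogonal exceptional objects, or equivalent to the derived category of the blow-up of $S$ in some of the points. A nonzero one has nonzero Hochschild homology, so chains stabilize. An indecomposable one is equivalent to $\Db(S)$ or to the derived category of a point. Hochschild homology is additive and has dimension $p_g>0$ in degree $2$, both for $S$ and for $S_n$. Hence in any decomposition into indecomposable pieces $\Db(S)$ occurs once, and the category of a point occurs $n$ times.
\end{proof}

\end{document}
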